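\documentclass{amsart}
\usepackage{latexsym,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[H{\"o}lder estimates by comparison of masses]{H{\"o}lder estimates for optimal transportation by comparison of masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of A.~V.~Kolesnikov's dimension-free H{\"o}lder estimate
for the optimal transportation $\nabla\varphi$ of $e^{-V}dx$ to $e^{-W}dx$,
where the second differences of $V$ are bounded above, and those of $W$ below,
by power functions. The set on which a second difference of $\varphi$ is too large
is shown to be empty by comparing its mass with the mass of its image under the
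average of two translates of $\nabla\varphi$. The only tools are Alexandrov's theorem
and the area formula. No regularity theory is used, and neither the measures nor the
transport problem are approximated. A variant of the argument covers general moduli
of convexity and gives Caffarelli's contraction theorem with the sharp constant.
\end{abstract}

\maketitle

\noindent Keywords: optimal transportation, Monge--Amp{\`e}re equation,
comparison principle, H{\"o}lder estimates, log-concave measures

\section{Introduction}

The contraction theorem of L.~Caffarelli \cite{Caf} says that the optimal
transportation $T=\nabla\varphi$ between probability measures $\mu=e^{-V}dx$ and
$\nu=e^{-W}dx$ on $\R^d$ is $1$-Lipschitz when $D^2V\le \mathrm{Id}\le D^2W$.
A.~V.~Kolesnikov \cite{Kol} extended it to potentials with
\begin{align}
\label{V}
V(x+y)+V(x-y)&\le 2V(x)+A_p|y|^{p+1},\\
\label{W}
W(x+y)+W(x-y)&\ge 2W(x)+A_q|y|^{q+1}
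\end{align}
for all $x,y\in\R^d$, where $0\le p\le 1\le q$ and $A_p,A_q>0$. Put
$$
\alpha=\frac{p+1}{q+1},\qquad L=\Bigl(\frac{A_p}{A_q}\Bigr)^{\frac1{q+1}}.
$$
His main result (Theorem 2.5 and Corollary 2.9 in \cite{Kol}) is that
$$
\varphi(x+y)+\varphi(x-y)-2\varphi(x)\le 2L|y|^{1+\alpha}
$$
and that $T$ is $\alpha$-H{\"o}lder with a constant independent of $d$.

We know of the following approaches to such estimates.

\begin{itemize}
\item[1)] In \cite{Caf}, \cite{Kol} the Monge--Amp{\`e}re equation is examined at a
maximum point of the second difference of $\varphi$. Second derivatives at this point
are supplied by Caffarelli's regularity theory \cite{Caf92}. To have a maximum point
at all, one truncates $\nu$, proves that the second difference then vanishes at
infinity, and finally removes the truncation.

\item[2)] Fathi, Gozlan and Prod'homme \cite{FGP}, and then Chewi and Pooladian
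\cite{CP}, proved the contraction theorem by entropic regularization. Gozlan and
Sylvestre \cite{GS} extended this method to the H{\"o}lder estimate and to general
moduli. They derive from the Pr{\'e}kopa--Leindler inequality a fixed point inequality
for the modulus of smoothness of the entropic potentials, extract from it a bound
uniform in the regularization parameter, and use the convergence of these potentials
to $\varphi$.

\item[3)] For $p=q=1$ there are two further arguments, which, like ours, use the
Monge--Amp{\`e}re equation only almost everywhere. Kolesnikov's $L^p$-method
\cite[Section 6]{Kol2} integrates it by parts against powers of the second difference.
The recent proof presented by Gozlan \cite{Goz} goes through projections in the convex
order, their dual problem and Strassen's martingale coupling.
\end{itemize}

Our proof keeps the three-point computation of 1), which is due to Caffarelli and
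Kolesnikov, and dispenses with the rest. The observation is that this computation
needs no maximum point. Consider the convex function
$$
f(x)=\tfrac12\bigl(\varphi(x+y)+\varphi(x-y)\bigr)-L|y|^{1+\alpha}.
$$
At almost every point of $E=\{f>\varphi\}$ the computation shows that $\nabla f$,
as a map from $(\R^d,\mu)$ to $(\R^d,\nu)$, strictly increases mass. But all the mass
which $T$ brings to $\nabla f(E)$ comes from $E$. So $E$ is empty.
The fact about $\nabla f(E)$ is a lemma of Alexandrov, whose one-line proof we
include. It underlies the comparison principle for the Monge--Amp{\`e}re equation
(see \cite[Chapter 1]{Gut}), and McCann \cite{McC1} used it in the whole space, with a
similar count of masses, to prove uniqueness of monotone transportation. It holds for
unbounded $E$, and this is why no truncation is required.

Section 2 contains the complete proof of Kolesnikov's theorem. Section 3 is a
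supplement, where the same lemma yields the sharper bound for second differences
found in \cite{GS}, and with it the contraction theorem. The estimates of \cite{Kol}
for uniform measures on convex bodies are a separate result and are not considered
here.

\section{Global H{\"o}lder estimates}

Throughout, $V:\R^d\to\R$ and $W:\R^d\to\R\cup\{+\infty\}$ are Borel functions such
that $\mu=e^{-V}dx$ and $\nu=e^{-W}dx$ are probability measures. We assume no
smoothness and no moment conditions. Finiteness of $V$ is no restriction, since it is
forced by (\ref{V}). The words ``almost everywhere'' and ``null'' refer to Lebesgue
measure.

The optimal transportation is the mapping $T=\nabla\varphi$, with $\varphi$ convex,
such that $\nu(B)=\mu(T^{-1}(B))$ for all Borel sets $B$ (see \cite{Bre},
\cite{McC1}). As $\nu$ is absolutely continuous, this identity extends to Lebesgue
measurable $B$. As $\mu$ has a positive density, $\varphi$ is finite almost
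everywhere, hence everywhere by convexity.

We use two classical facts about an arbitrary convex function $f:\R^d\to\R$.

\begin{itemize}
\item[a)] \emph{Alexandrov's theorem} \cite[Theorem 14.25]{Vill}. There is a Borel set
$X_f$ with null complement, at every point $x$ of which $f$ has a second order Taylor
expansion with a symmetric matrix $D^2f(x)\ge0$. This matrix is also the derivative
at $x$ of the mapping $\nabla f:X_f\to\R^d$.

\item[b)] \emph{The area formula.} For every Borel set $A\subset X_f$ the set
$\nabla f(A)$ is Lebesgue measurable, and
\begin{equation}
\label{area}
\nu\bigl(\nabla f(A)\bigr)=\int_A Jf\,dx,
\qquad\mbox{where } Jf:=e^{-W(\nabla f)}\det D^2f .
\end{equation}
\end{itemize}

Formula (\ref{area}) is the usual change of variables for a mapping which is
differentiable at each point of $A$ (\cite[3.1.8 and 3.2.5]{Fed}; see also
\cite[Section 4]{McC2}). No multiplicity appears in it, because at a point with two
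preimages the Legendre transform of $f$ is finite and not differentiable, and such
points form a null set.

Taking $f=\varphi$ in (\ref{area}) gives
$\int_AJ\varphi\,dx=\mu\bigl(T^{-1}(T(A))\bigr)\ge\mu(A)$ for every Borel
$A\subset X_\varphi$. Thus
\begin{equation}
\label{MA}
J\varphi\ge e^{-V}\quad\mbox{almost everywhere.}
\end{equation}
This half of the Monge--Amp{\`e}re equation is all we need.

\begin{lemma}
\label{comp}
Let $f:\R^d\to\R$ be convex. If $Jf>e^{-V}$ almost everywhere on $E=\{f>\varphi\}$,
then $E$ is empty.
\end{lemma}

\begin{proof}
Put $A=E\cap X_f$. If $\nabla\varphi(z)=\nabla f(x)=\xi$ for some $x\in A$, then by
convexity of $f$ and of $\varphi$
$$
f(z)\ge f(x)+\langle \xi,z-x\rangle>\varphi(x)+\langle \xi,z-x\rangle\ge\varphi(z).
$$
This means that $T^{-1}(\nabla f(A))\subset E$. Hence
$$
\int_E Jf\,dx=\nu\bigl(\nabla f(A)\bigr)\le\mu(E)=\int_Ee^{-V}dx<\infty .
$$
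Since $Jf>e^{-V}$ almost everywhere on $E$, the set $E$ is null. Being open, it is
empty.
\end{proof}

\begin{theorem}[Kolesnikov]
\label{main}
If (\ref{V}) and (\ref{W}) hold, then
$$
\varphi(x+th)+\varphi(x-th)-2\varphi(x)\le 2L\,t^{1+\alpha}
$$
for all $x\in\R^d$, all $t>0$ and all unit vectors $h$.
\end{theorem}

\begin{proof}
Fix $t$ and $h$, write $x_\pm=x\pm th$, and define the convex function
$$
f(x)=\tfrac12\bigl(\varphi(x_+)+\varphi(x_-)\bigr)-Lt^{1+\alpha}.
$$
We have to show that $f\le\varphi$. For almost every $x\in X_f$ both points $x_\pm$
belong to $X_\varphi$ and satisfy (\ref{MA}). For such $x$ put
$v=\frac12\bigl(T(x_+)-T(x_-)\bigr)$, so that
$$
T(x_\pm)=\nabla f(x)\pm v,\qquad
D^2f(x)=\tfrac12\bigl(D^2\varphi(x_+)+D^2\varphi(x_-)\bigr).
$$
Applying first (\ref{W}) and the concavity of $\log\det$, and then (\ref{MA}) and
(\ref{V}), we get
\begin{equation}
\label{key}
Jf(x)^2\ \ge\ e^{A_q|v|^{q+1}}J\varphi(x_+)\,J\varphi(x_-)
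\ \ge\ e^{A_q|v|^{q+1}-A_pt^{p+1}}\,e^{-2V(x)}.
\end{equation}
Suppose in addition that $f(x)>\varphi(x)$. By convexity
$\varphi(x_\pm)-\varphi(x)\le\pm t\langle T(x_\pm),h\rangle$, and so
$$
Lt^{1+\alpha}<\tfrac12\bigl(\varphi(x_+)+\varphi(x_-)\bigr)-\varphi(x)
\le t\langle v,h\rangle\le t|v| .
$$
Thus $|v|>Lt^\alpha$, that is, $A_q|v|^{q+1}>A_pt^{p+1}$, and (\ref{key}) gives
$Jf(x)>e^{-V(x)}$. By Lemma \ref{comp}, $f\le\varphi$.
\end{proof}

It remains to pass from second differences to the gradient. That convexity makes
this step elementary is noted in the appendix of \cite{Kol}, with an argument
communicated by S.~Sodin. The version below is standard in convex analysis
(compare \cite[Section 2]{GS}).

\begin{corollary}[Kolesnikov]
\label{holder}
If (\ref{V}) and (\ref{W}) hold, then $\varphi$ is differentiable everywhere and
$$
|\nabla\varphi(x)-\nabla\varphi(y)|\le 2^{2+\alpha}L\,|x-y|^{\alpha},
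\qquad x,y\in\R^d .
$$
\end{corollary}

\begin{proof}
Let $\xi$ be a subgradient of $\varphi$ at $x$. The function
$g(z)=\varphi(z)-\varphi(x)-\langle\xi,z-x\rangle$ is convex and non-negative, so by
Theorem \ref{main}
$$
0\le g(x+w)\le g(x+w)+g(x-w)\le 2L|w|^{1+\alpha},\qquad w\in\R^d .
$$
In particular, $\varphi$ is differentiable at the arbitrary point $x$. For
$r=|x-y|>0$ and any unit vector $e$ we now have
$$
r\langle\nabla\varphi(y)-\nabla\varphi(x),e\rangle
=\langle\nabla g(y),re\rangle\le g(y+re)-g(y)\le 2L(2r)^{1+\alpha}.
$$
Divide by $r$ and take the supremum over $e$.
\end{proof}

\section{Sharper estimates: general moduli of convexity}

We now replace (\ref{V}) and (\ref{W}) by
\begin{align}
\label{Vg}
V(x+y)+V(x-y)&\le 2V(x)+\sigma(|y|),\\
\label{Wg}
W(x+y)+W(x-y)&\ge 2W(x)+\delta(|y|)
\end{align}
with arbitrary functions $\sigma,\delta:[0,\infty)\to\R$. The constant improves if
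Lemma \ref{comp} is applied to a maximum over several step lengths. Letting the
increment vary together with the point is a familiar device in maximum principle
arguments; see \cite{IL} and, for optimal transportation, \cite{Gw}.

\begin{theorem}
\label{general}
Let (\ref{Vg}) and (\ref{Wg}) hold, and let $m:[0,\infty)\to[0,\infty)$ be a
non-decreasing function such that $\delta(r)>\sigma(s)$ whenever $r>m(s)$. Then
\begin{equation}
\label{int}
\varphi(x+th)+\varphi(x-th)-2\varphi(x)\le 2\int_0^t m(s)\,ds
\end{equation}
for all $x\in\R^d$, all $t>0$ and all unit vectors $h$.
\end{theorem}

\begin{proof}
Fix an integer $n\ge1$ and put $\tau=t/n$. For $0\le k\le n$ let
\begin{align*}
f_k(x)&=\tfrac12\bigl(\varphi(x+k\tau h)+\varphi(x-k\tau h)\bigr)
-\tau\sum_{j=1}^k m(j\tau),\\
v_k(x)&=\tfrac12\bigl(T(x+k\tau h)-T(x-k\tau h)\bigr).
\end{align*}
Then $f_0=\varphi$, and $f=\max_k f_k$ is convex. Almost every $x$ belongs to $X_f$
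and to all the sets $X_{f_k}$, and satisfies, for $1\le k\le n$,
\begin{align}
\label{key2}
Jf_k(x)^2&\ge e^{\delta(|v_k(x)|)-\sigma(k\tau)}\,e^{-2V(x)},\\
\label{step}
f_k(x)-f_{k-1}(x)&\le\tau\langle v_k(x),h\rangle-\tau m(k\tau).
\end{align}
Indeed, (\ref{key2}) is the computation (\ref{key}) with (\ref{Vg}), (\ref{Wg}) in
place of (\ref{V}), (\ref{W}). Inequality (\ref{step}) holds because the convex
function $s\mapsto\frac12(\varphi(x+sh)+\varphi(x-sh))$ has derivative
$\langle v_k(x),h\rangle$ at $s=k\tau$.

Take such a point $x$ with $f(x)>\varphi(x)$, and let $k$ be the smallest index with
$f_k(x)=f(x)$. Then $k\ge1$ and $f_k(x)>f_{k-1}(x)$. By (\ref{step}) we have
$|v_k(x)|>m(k\tau)$, and so $Jf_k(x)>e^{-V(x)}$ by (\ref{key2}). Since $f-f_k$ has a
minimum at $x$, we also have $\nabla f(x)=\nabla f_k(x)$ and
$D^2f(x)\ge D^2f_k(x)\ge0$. Therefore $Jf(x)\ge Jf_k(x)>e^{-V(x)}$.

Lemma \ref{comp} gives $f_n\le f\le\varphi$. This is (\ref{int}) with a Riemann sum
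in place of the integral, and we let $n\to\infty$.
\end{proof}

\begin{corollary}
If (\ref{V}) and (\ref{W}) hold, then the constant $2L$ in Theorem \ref{main} can be
replaced by $\frac{2L}{1+\alpha}$. For $p=q=1$ the mapping $T$ is $L$-Lipschitz, which
is Caffarelli's theorem.
\end{corollary}

\begin{proof}
Take $m(s)=Ls^\alpha$. For $p=q=1$ we get
$0\le\varphi(x+y)+\varphi(x-y)-2\varphi(x)\le L|y|^2$. The mollifications of $\varphi$
inherit these inequalities, so their Hessians lie between $0$ and
$L\cdot\mathrm{Id}$. Their gradients are thus $L$-Lipschitz, and they converge to $T$.
\end{proof}

\begin{example}
In the setting of Theorem \ref{general}, the proof of Corollary \ref{holder} gives
$$
|T(x)-T(y)|\le\frac2r\int_0^{2r}m(s)\,ds\le4m(2r),\qquad r=|x-y|>0,
$$
at points $x,y$ where $\varphi$ is differentiable. Let $\mu$ be the standard Gaussian
measure and let $\delta$ be an increasing bijection of $[0,\infty)$. Then one can take
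$\sigma(s)=s^2$ and $m(s)=\delta^{-1}(s^2)$, whence
$$
|T(x)-T(y)|\le4\,\delta^{-1}\bigl(4|x-y|^2\bigr).
$$
This is the estimate of \cite[Corollary 5.2]{Kol}, with the factor $4$ in place of $8$.
\end{example}

\begin{remark}
A bound of the form (\ref{int}) is due to Gozlan and Sylvestre \cite{GS}. Their
hypotheses and conclusion concern all convex combinations of two points rather than
midpoints only, and under those hypotheses they get a smaller numerical factor in the
estimate for $|T(x)-T(y)|$ than the one in the example above. Here, as in Section 2,
our contribution is the proof.
\end{remark}

\end{document}
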